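\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}[prop]{Corollary}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{dfn}[prop]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}

\begin{document}
\title[Piecewise classical comodule algebras]
{\large Piecewise classical comodule algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A comodule algebra over the Hopf $*$-algebra of a compact quantum group is
called piecewise classical if it is covered by finitely many quotient
algebras on each of which the coefficients of the coaction commute. We prove
that every reduced commutative Noetherian comodule algebra is piecewise
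classical, the pieces being its irreducible components. In particular, only
classical groups coact faithfully on commutative domains. Furthermore, we
show that a compact matrix quantum group acts faithfully on some compact
Hausdorff space if and only if it is a quantum subgroup of a free wreath
product $U(d)\wr_* S_m^+$, and that no genuine compact quantum group acts
faithfully and ergodically on a connected compact space. Finally, we prove
Goswami's rigidity conjecture for all linearisable actions on connected
compact topological manifolds. This includes all continuous actions of finite
quantum groups, and all smooth actions.
\end{abstract}

\maketitle

\section{Introduction}

Hajac, Kr\"ahmer, Matthes and Zieli\'nski \cite{hkmz} proposed to study a
comodule algebra through a finite family of quotients whose kernels intersect
to zero. They showed that principality can be checked on such pieces, so that
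gluing is a way of producing quantum principal bundles. Gluing also produces
quantum symmetries of \emph{classical} spaces. The quantum permutation group
$S_m^+$ acts on $m$ points \cite{wan98}, and Huang \cite{hua13} observed that
it therefore acts on $m$ copies of a compact space glued along a closed
subset. Here the pieces are permuted rather than preserved, and the action is
not principal when $m\geq4$. (Indeed, the canonical map of a commutative
comodule algebra is multiplicative, so it can be bijective only if the Hopf
algebra is commutative.) The aim of this article is to prove that, on each
finite-dimensional space of functions, all quantum symmetries of classical
spaces come from permuting finitely many pieces with classical symmetries.

Huang's examples disproved a conjecture of Goswami that no genuine compact
quantum group acts faithfully on a connected compact space. They are neither
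homogeneous, nor irreducible varieties, nor manifolds, and in each of these
three settings one can still expect rigidity. For manifolds, this was proved
by Goswami and Joardar for isometric actions \cite{gj18} and by Goswami for
smooth actions \cite{gos20} (see also \cite{cg20}). For irreducible varieties,
Etingof and Walton \cite{ew14} proved it for finite-dimensional semisimple Hopf
algebras, and \cite{egmw17} treats orthogonal coactions on algebras whose
generators satisfy no quadratic relations. Homogeneous spaces were studied by
Huang \cite{hua16}, who also showed that a compact quantum group acting
faithfully on a classical space is of Kac type. To the best of our knowledge,
rigidity was not known for ergodic actions on general connected spaces, for
infinite compact quantum groups coacting on general commutative domains, or for
continuous actions of finite quantum groups on manifolds.

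We settle these three cases by means of one statement about an arbitrary
unitary corepresentation matrix $u$. Our main result (Theorem~\ref{main}) says
that \emph{the row vectors $y$ for which the entries of $yu$ commute form a
finite union of linear subspaces}. It follows at once that the coefficients of
a coaction commute over each irreducible component of an affine variety,
however singular (Theorem~\ref{piecewise}). In particular, a compact quantum
group that coacts faithfully on a commutative domain is a compact group. The
domain need not be finitely generated and need not carry an involution.

Next, we show that the subspaces in question are permuted by a magic unitary.
This determines the compact matrix quantum groups that can act faithfully on a
classical space: they are exactly the quantum subgroups of Bichon's free wreath
products $U(d)\wr_*S_m^+$ (Theorem~\ref{wreath}). It also implies that a
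faithful ergodic action on a connected compact Hausdorff space is an action of
a compact group (Theorem~\ref{ergodic}).

On a manifold, Newman's theorem on periodic homeomorphisms prevents distinct
pieces from meeting. We use this to prove that a compact quantum group acting
faithfully on a connected compact topological manifold is a Lie group whenever
the action is linearisable, that is, whenever some finite-dimensional
subcomodule separates the points (Theorem~\ref{manifold}). No
differentiability is assumed. Smooth actions are linearisable, so we also
obtain a new proof of the theorems of \cite{gj18,gos20}. We do not settle the
case of non-linearisable actions on manifolds. As explained in the last
section, it includes a question about actions of the $p$-adic integers.

The main result is proved by establishing commutativity order by order at a
point. This is also the plan of \cite{gj18}, where it is carried out by
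Riemannian geometry. Here each step is an identity in the Hopf algebra,
combined with the positivity of the Haar state. Two ingredients are variants
of known facts from operator theory. The first half of the proof of
Lemma~\ref{kac} parallels Athavale's theorem on spherical isometries
\cite{ath90}, and Lemma~\ref{fixed} is the usual description of the fixed
points of a trace-preserving quantum operation (cf.~\cite{agg02}).

All algebras below are unital and complex, and all comodules are right
comodules. A character is a unital algebra homomorphism to $\C$, and a
$*$-character is one that preserves the involution. Manifolds are allowed to
have a boundary unless we say otherwise.

\section{Background}

\subsection{Compact quantum groups}\label{cqg}

The facts in this subsection can be found in \cite{wor98,nt13}. Let $G$ be a
compact quantum group, $C(G)$ its $C^*$-algebra, and
$(H,\Delta,\varepsilon,S)$ its dense Hopf $*$-algebra. We call $G$
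\emph{classical} if $H$ is commutative, and \emph{genuine} otherwise. It is a
\emph{matrix} quantum group if $H$ is finitely generated, and its
\emph{quantum subgroups} are given by the quotient Hopf $*$-algebras of~$H$.
The Haar state $h$ is faithful on $H$, and also on the reduced completion
$C_r(G)\supseteq H$. We denote the norm of $C_r(G)$ by $\|\cdot\|$.

Every finite-dimensional comodule $V$ is a direct sum of irreducible ones, and
has a basis $v_1,\dots,v_N$ such that
\begin{equation}\label{basis}
\delta(v_i)=\sum_j v_j\otimes u_{ji}
\end{equation}
with a unitary matrix $u\in M_N(H)$. Then $S(u_{ij})=u_{ji}^*$. If $V$ is
irreducible, the basis can be chosen so that, for some positive numbers $f_i$
with $f:=\sum_i f_i=\sum_i f_i^{-1}$,
\begin{gather}
\sum_i f_i^{-1}u_{ji}^*u_{ki}=\delta_{jk}f_j^{-1},\label{weighted}\\
h(u_{ji}u_{ki}^*)=\delta_{jk}\frac{f_i}{f},\qquad
h(u_{ji}^*u_{ki})=\delta_{jk}\frac{f_j^{-1}}{f}.\label{orth}
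\end{gather}
We always use a union of such bases of irreducible summands. A comodule is of
\emph{Kac type} if $f_i=1$ for all $i$. The coefficients of the comodules of
Kac type span a Hopf $*$-subalgebra $H_0\subseteq H$, on which $S^2=\id$ and
$h$ is a trace.

The inner product $h(a^*b)$ on $H$ is invariant under the coaction~$\Delta$.
Hence any orthonormal basis of a finite-dimensional subcomodule of $H$
satisfies (\ref{basis}) with a unitary matrix. Moreover, a subcomodule of $H$
is the orthogonal sum of its isotypic components, and these are
finite-dimensional. Thus, for subcomodules $A\subseteq B\subseteq H$, there is
an orthogonal projection $B\to A$, and it is colinear.

\subsection{Free wreath products}

A square matrix of projections is a \emph{magic unitary} if each of its rows
and columns sums to~$1$. Let $H_{d,m}$ be the universal $*$-algebra generated
by the entries of a magic unitary $p$ of size $m$ and of unitary matrices
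$g^1,\dots,g^m$ of size $d$, subject to the following relations: for each $j$,
the entries of $g^j$, their adjoints and $p_{j1},\dots,p_{jm}$ commute with one
another. This is the Hopf $*$-algebra of the \emph{free wreath product}
$U(d)\wr_*S_m^+$ \cite{bic04}. Its coproduct is determined by requiring that
$p$ and the matrix $w$ with entries $w_{ja,kb}:=g^j_{ab}\,p_{jk}$ be
corepresentation matrices.

\subsection{Comodule algebras and coverings}

Let $\delta:P\to P\otimes H$ make $P$ a comodule algebra. No involution on $P$
is assumed. The \emph{coefficients} of the coaction are the elements
$(\omega\otimes\id)\delta(a)$, where $a\in P$ and $\omega$ is a linear
functional on~$P$. The coaction is \emph{faithful} if its coefficients generate
$H$ as a $*$-algebra. Following \cite{hkmz}, a \emph{weak covering} of $P$ is
a finite family of algebra surjections $P\to P_i$ whose kernels intersect to
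zero. We do not require these surjections to be colinear.

\subsection{Actions on compact spaces}

An action of $G$ on a compact Hausdorff space $X$ is a coassociative unital
$*$-homomorphism $\alpha:C(X)\to C(X)\otimes_{\min}C(G)$ such that
$\alpha(C(X))(1\otimes C(G))$ has dense span. By \cite{pod95}, the elements
\begin{equation}\label{slices}
(\id\otimes h)\big(\alpha(F)(1\otimes a)\big),\qquad F\in C(X),\ a\in H,
\end{equation}
span a dense $*$-subalgebra $P\subseteq C(X)$, on which $\alpha$ restricts to a
coaction $\delta:P\to P\otimes H$. We call $P$ the \emph{associated comodule
algebra}. The action is \emph{faithful} if $\delta$ is, and \emph{ergodic} if
the constants are the only invariant elements of~$P$. It is
\emph{linearisable} if some finite-dimensional subcomodule of $P$ separates the
points of~$X$. Every continuous action of a compact Lie group on a compact
topological manifold is linearisable \cite{mos57a,mos57b}.

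We shall use \emph{Newman's theorem}: if a homeomorphism of finite order of a
connected topological manifold without boundary is the identity on a non-empty
open set, then it is the identity (\cite{new31}, see also
\cite[Section~III.9]{bre72}).

\section{Piecewise classicality}

Fix a finite-dimensional comodule $V$ with a basis as in (\ref{basis}). We
identify $V^*$ with the space $\C^N$ of row vectors, equipped with the inner
product $\langle y,z\rangle:=\sum_i y_i\bar z_i$. The \emph{row} of $y\in V^*$
is $yu\in H^N$. Its entries are $(yu)_i=(y\otimes\id)\delta(v_i)$, and they
satisfy
\begin{equation}\label{rows}
\sum_i (yu)_i(zu)_i^*=\langle y,z\rangle,\qquad
\Delta\big((yu)_i\big)=\sum_l (yu)_l\otimes u_{li}.
\end{equation}
If $V$ is of Kac type, then (\ref{weighted}) gives in addition
\begin{equation}\label{rowskac}
\sum_i (zu)_i^*(yu)_i=\langle y,z\rangle.
\end{equation}
We want to describe the set
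$$
Y(V):=\{y\in V^*\;|\;\text{the entries of $yu$ commute with one another}\}.
$$
Since the commutators $[(yu)_i,(yu)_j]$ lie in a fixed finite-dimensional
subspace of $H$, this set is Zariski closed. If $V$ is a subcomodule of a
commutative comodule algebra $P$ and $\chi$ is a character of $P$, then
$(\chi\otimes\id)\circ\delta$ is an algebra homomorphism, so that
$\chi|_V\in Y(V)$.

\begin{lemma}\label{kac}
If $V$ is irreducible and $Y(V)\neq\{0\}$, then $V$ is of Kac type.
\end{lemma}
\begin{proof}
Let $0\neq y\in Y(V)$ and $a_i:=(yu)_i$. By (\ref{rows}) and (\ref{weighted}),
both $s:=\sum_j a_ja_j^*$ and $t:=\sum_i f_i^{-1}a_i^*a_i$ are scalars. As the
$a_i$'s commute,
$$
[a_j^*,a_i]^*[a_j^*,a_i]
=a_i^*a_ja_j^*a_i-a_i^*a_i\,a_ja_j^*-a_ja_j^*\,a_i^*a_i+a_ja_i^*a_ia_j^*.
$$
Multiplying by $f_i^{-1}$ and summing over $i$ and $j$, we obtain
$$
\sum_{i,j}f_i^{-1}[a_j^*,a_i]^*[a_j^*,a_i]=st-st-st+st=0.
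$$
Since $h$ is positive and faithful, $[a_j^*,a_i]=0$ for all $i$ and $j$. In
particular, $h(a_ia_i^*)=h(a_i^*a_i)$. By (\ref{orth}), this reads
$f_i|y|^2=\sum_j f_j^{-1}|y_j|^2$. Hence all the $f_i$'s are equal, and
$\sum_i f_i=\sum_i f_i^{-1}$ forces them to be~$1$.
\end{proof}

\begin{lemma}\label{fixed}
Let $a_1,\dots,a_N\in H_0$ satisfy $\sum_i a_i^*a_i=\sum_i a_ia_i^*=1$, and put
$\Phi(b):=\sum_i a_i^*ba_i$. If $b\in H_0$ and $\Phi(b)=b$, then $b$ commutes
with all $a_i$ and $a_i^*$.
\end{lemma}
\begin{proof}
We have $\Phi(b^*)=b^*$, so that
$$
\sum_i[a_i,b]^*[a_i,b]=b^*b-b^*\Phi(b)-\Phi(b^*)b+\Phi(b^*b)=\Phi(b^*b)-b^*b.
$$
As $h$ is a trace on $H_0$ and $\sum_i a_ia_i^*=1$, it vanishes on the right
hand side. Hence $[a_i,b]=0$. The same argument applies to~$b^*$.
\end{proof}

The next lemma is the key step. It compares the row at one point with the rows
at all infinitesimally near points.

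\begin{lemma}\label{orders}
Let $V$ be of Kac type. Let $R$ be a commutative algebra, and let $b\in R^N$ be
such that the elements $B_i:=\sum_j b_j\otimes u_{ji}$ of $R\otimes H_0$
commute with one another. Let $\chi$ be a character of $R$ with kernel $\m$,
and put $x:=\chi(b)\in\C^N$ and $a_i:=1\otimes(xu)_i$. Then, for all $i$, $j$
and $n\geq0$,
$$
[B_j,a_i]\in\m^n\otimes H_0,\qquad [B_j,a_i^*]\in\m^n\otimes H_0.
$$
\end{lemma}
\begin{proof}
There is nothing to prove if $x=0$, so after rescaling $b$ we can assume that
$|x|=1$. By (\ref{rows}) and (\ref{rowskac}), the entries of $xu$ then satisfy
the hypothesis of Lemma~\ref{fixed}. We extend $\Phi$ to $R\otimes H_0$ by
$R$-linearity. Put $D_i:=B_i-a_i\in\m\otimes H_0$. By (\ref{weighted}), the
element
$$
c:=\sum_i a_i^*B_i=\sum_j \bar x_jb_j\otimes1
$$
is central, and $c-1=\sum_i a_i^*D_i$. Since the $B_i$'s commute,
$$
cB_j=\sum_i a_i^*B_jB_i=\Phi(B_j)+\sum_i a_i^*B_jD_i.
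$$
Subtracting $B_j$ and using $(c-1)B_j=B_j\sum_i a_i^*D_i$, we arrive at
\begin{equation}\label{key}
\Phi(B_j)-B_j=\sum_i[B_j,a_i^*]\,D_i.
\end{equation}

Now we proceed by induction on $n$, the case $n=0$ being trivial. If the claim
holds for $n$, then the right hand side of (\ref{key}) lies in
$\m^{n+1}\otimes H_0$. Let $\omega$ be any linear functional on $R$ that
vanishes on $\m^{n+1}$. Then $(\omega\otimes\id)(B_j)$ is fixed by $\Phi$. By
Lemma~\ref{fixed}, it commutes with the entries of $xu$ and their adjoints.
Thus $\omega\otimes\id$ annihilates $[B_j,a_i]$ and $[B_j,a_i^*]$. Since
$\omega$ is arbitrary, the claim holds for $n+1$.
\end{proof}

For a linear subspace $L\subseteq V^*$, denote by $A(L)$ the unital
$*$-subalgebra of $H$ generated by the entries of the rows $yu$, $y\in L$. We
call $L$ \emph{classical} if $A(L)$ is commutative. Classical subspaces are
clearly contained in $Y(V)$.

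To prove a converse, note first that the restriction of $y\in Y(V)$ to a
subcomodule $W$ belongs to $Y(W)$. By Lemma~\ref{kac}, $y$ vanishes on all
irreducible summands that are not of Kac type. Discarding them changes neither
$Y(V)$ nor the algebras generated by the rows of its elements, so we can assume
that $V$ is of Kac type. Let $Z$ be an irreducible component of $Y(V)$, let $R$
be its coordinate ring, and let $b_1,\dots,b_N\in R$ be the coordinate
functions. The elements $B_i$ commute because they do so at every point
of~$Z$. For $x\in Z$ with maximal ideal $\m$, Krull's intersection theorem
gives $\bigcap_n\m^n=0$, as $R$ is a Noetherian domain. Hence, by
Lemma~\ref{orders}, $[B_j,a_i]=0=[B_j,a_i^*]$. Evaluating at $y\in Z$, we see
that the entries of $yu$ commute with the entries of $xu$ and their adjoints.
This holds for all $x,y\in Z$, so the linear span of $Z$ is classical. Being an
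irreducible subset of $Y(V)$ that contains $Z$, this span equals~$Z$. Moreover,
any classical subspace is irreducible, and so lies in a component. We have
proved:

\begin{thm}\label{main}
Let $V$ be a finite-dimensional comodule over the Hopf $*$-algebra of a compact
quantum group. Then $V^*$ has only finitely many maximal classical subspaces
$L_1,\dots,L_m$, and
$$
Y(V)=L_1\cup\dots\cup L_m.
$$
\end{thm}

We are now ready to formulate the result in terms of coverings.

\begin{dfn}
Let $P$ be an $H$-comodule algebra. An algebra surjection $\pi:P\to P'$ is a
\emph{classical piece} if there is a commutative $*$-subalgebra $A\subseteq H$
such that $(\pi\otimes\id)\delta(P)\subseteq P'\otimes A$. We call $P$
\emph{piecewise classical} if it has a weak covering by classical pieces.
\end{dfn}

\begin{thm}\label{piecewise}
Let $P$ be a commutative $H$-comodule algebra. Then $P\to P/\p$ is a classical
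piece for every prime ideal~$\p$. In particular:
\begin{enumerate}
\item If $P$ is reduced and Noetherian, then it is piecewise classical.
\item If $P$ is a domain and the coaction is faithful, then $G$ is classical.
\end{enumerate}
\end{thm}
\begin{proof}
Since $P$ is the directed union of its finite-dimensional subcomodules $V$, it
suffices to show that the annihilator of $V\cap\p$ in $V^*$ is classical for
each~$V$. The subalgebra $P_V$ generated by $V$ is a comodule algebra, and
$P_V/(P_V\cap\p)$ is a finitely generated domain. The characters of this domain
restrict to an irreducible subset of $Y(V)$, which spans the annihilator of
$V\cap\p$ by the Nullstellensatz. By Theorem~\ref{main}, this subset lies in
one of the $L_j$'s, and the first claim follows. For (1), take the quotients by
the minimal primes. For (2), take $\p=0$.
\end{proof}

\section{Coverings and quantum permutations}\label{perm}

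In this section, we explain how the pieces fit together. We assume that $V\neq0$
and that $Y(V)$ spans $V^*$, so that $V$ is of Kac type by Lemma~\ref{kac}.
This is the case when $V$ is a subcomodule of the comodule algebra associated to
an action on a compact space $X$, because then $\ev_x|_V\in Y(V)$ for all
$x\in X$. By Theorem~\ref{main}, such an $X$ is covered by the finitely many
closed sets $\{x\in X\,|\,\ev_x|_V\in L_j\}$.

For a classical subspace $L$, we denote by $T(L)$ the set of all $*$-characters
of $A(L)$. It contains the counit.

\begin{lemma}\label{bounded}
Every $\varphi\in T(L)$ is continuous for the norm of $C_r(G)$. Hence $T(L)$ is
the spectrum of the closure of $A(L)$ in $C_r(G)$, and the restriction map
$T(L')\to T(L)$ is surjective for classical subspaces $L\subseteq L'$.
\end{lemma}
\begin{proof}
Let $A_n\subseteq A(L)$ be the span of the products of at most $n$ factors of
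the form $(yu)_i$ or $(yu)_i^*$, $y\in L$. By (\ref{rows}), it is a subcomodule
of~$H$. By commutativity, $r_n:=\dim A_n$ is bounded by a polynomial in~$n$.
Let $b_1,\dots,b_{r_n}$ be an orthonormal basis of $A_n$. The corresponding
corepresentation matrix is unitary, so $\sum_i b_ib_i^*$ is invariant and
therefore a scalar. Applying $h$ and using $b_ib_i^*=b_i^*b_i$, we see that this
scalar is $r_n$. Thus $\sum_i|\varphi(b_i)|^2=r_n$, and
$$
|\varphi(a)|^2\leq r_n\,h(a^*a)\leq r_n\|a\|^2,\qquad a\in A_n.
$$
Replacing $a$ by $a^k\in A_{nk}$, taking roots and letting $k\to\infty$ yields
$|\varphi(a)|\leq\|a\|$. The other claims follow by Gelfand duality.
\end{proof}

Each $\varphi\in T(L)$ defines a linear map $L\to V^*$,
$y\mapsto\varphi y:=\varphi(yu)$, where $\varphi$ is applied entrywise. This
map determines $\varphi$, and it is an isometry by (\ref{rows}). The counit
gives the inclusion $L\subseteq V^*$. We also have a $*$-homomorphism
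\begin{equation}\label{theta}
\theta_\varphi:=(\varphi\otimes\id)\circ\Delta:A(L)\longrightarrow H,\qquad
\theta_\varphi(yu)=(\varphi y)u.
\end{equation}

\begin{lemma}\label{transport}
For any $j$ and any $\varphi\in T(L_j)$, there is a $k$ such that
$\varphi L_j=L_k$.
\end{lemma}
\begin{proof}
Let $L$ be classical and $\varphi\in T(L)$. Since $h\circ\theta_\varphi=h$ and
$h$ is faithful, $\theta_\varphi$ is injective. By (\ref{theta}), it is an
isomorphism of $A(L)$ onto $A(\varphi L)$. Hence $\varphi L$ is classical, and
$\varepsilon\circ\theta_\varphi^{-1}\in T(\varphi L)$ induces the inverse
isometry $\varphi L\to L$.

Now take $L=L_j$, and choose $k$ with $\varphi L_j\subseteq L_k$. By
Lemma~\ref{bounded}, the inverse isometry extends to some $\psi\in T(L_k)$. The
subspace $\psi L_k$ is classical and contains $L_j$, so it equals $L_j$. Thus
$\dim L_k=\dim L_j$, and the claim follows.
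\end{proof}

Therefore, $T(L_j)$ is the disjoint union of the sets
$$
T_{jk}:=\{\varphi\in T(L_j)\;|\;\varphi L_j=L_k\}.
$$
Choose an orthonormal basis $(y^{ja})_a$ of each $L_j$, and let
$e_j:=\sum_a(y^{ja})^*y^{ja}\in M_N(\C)$ be the matrix of the orthogonal
projection onto~$L_j$.

\begin{prop}\label{magic}
The characteristic function of $T_{jk}$ is an element $p_{jk}$ of $A(L_j)$. The
matrix $p=(p_{jk})$ is a magic unitary corepresentation matrix, and
\begin{equation}\label{conj}
ue_ku^*=\sum_j e_j\otimes p_{jk}.
\end{equation}
Moreover, the elements $w_{ja,kb}:=p_{jk}\,y^{ja}u(y^{kb})^*$ of $A(L_j)$ form a
corepresentation matrix, and
\begin{equation}\label{recover}
y^{ja}u=\sum_{k,b}w_{ja,kb}\,y^{kb}.
\end{equation}
\end{prop}
\begin{proof}
By Lemma~\ref{bounded}, elements of $A(L_j)$ can be viewed as functions on
$T(L_j)$. The matrix $u^*e_ju=\sum_a(y^{ja}u)^*(y^{ja}u)$ has entries in
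$A(L_j)$, and its value on $T_{jk}$ is $e_k$. Choose polynomials $\pi_k$ on
$M_N(\C)$ with $\pi_k(e_l)=\delta_{kl}$. Then
$p_{jk}=\pi_k(u^*e_ju)\in A(L_j)$. For fixed $j$, the $p_{jk}$'s are orthogonal
projections with sum $1$, and
\begin{equation}\label{conj0}
u^*e_ju=\sum_k e_k\otimes p_{jk}.
\end{equation}
The value of $w_{ja,kb}$ at $\varphi$ is $\langle\varphi y^{ja},y^{kb}\rangle$
if $\varphi\in T_{jk}$, and $0$ otherwise. This proves (\ref{recover}), and
shows that $\varepsilon$ maps $p$ and $w$ to identity matrices.

Let $\varphi\in T_{jl}$. Then $(\varphi y^{ja})_a$ is an orthonormal basis of
$L_l$, so $\theta_\varphi(u^*e_ju)=u^*e_lu$ by (\ref{theta}). Consequently,
$\theta_\varphi(p_{jk})=p_{lk}$ and
$$
\theta_\varphi(w_{ja,kb})=p_{lk}\,(\varphi y^{ja})u(y^{kb})^*
=\sum_c\varphi(w_{ja,lc})\,w_{lc,kb}.
$$
Since $\Delta(A(L_j))\subseteq A(L_j)\otimes H$ and $\varphi$ is arbitrary,
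these equalities say that $p$ and $w$ are corepresentation matrices.

Next, multiplying $\sum_l p_{jl}S(p_{lj})=1$ on the left by $p_{jk}$ gives
$p_{jk}S(p_{kj})=p_{jk}$. Applying $S$ and using $S^2=\id$ on $H_0$, we get
$p_{kj}S(p_{jk})=S(p_{jk})$. The left hand side is $p_{kj}$, by the previous
equality with $j$ and $k$ exchanged. Hence $S(p_{jk})=p_{kj}$, and
$\sum_j p_{jk}=\sum_j S(p_{kj})p_{jk}=1$. Thus $p$ is a magic unitary.

Finally, by the commutativity of $A(L_j)$, the $(i,l)$-entry of $u^*e_ju$ can be
written as $\sum_{r,s}u_{sl}(e_j)_{rs}u_{ri}^*$. As $S(u_{ri}^*)=u_{ir}$ and
$S(u_{sl})=u_{ls}^*$, the antipode maps it to the $(i,l)$-entry of $ue_ju^*$.
Applying $S$ to (\ref{conj0}) therefore yields (\ref{conj}).
\end{proof}

\begin{thm}\label{wreath}
For a compact matrix quantum group $G$, the following are equivalent:
\begin{enumerate}
\item $G$ acts faithfully on some non-empty compact Hausdorff space.
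\item $G$ acts faithfully on some connected compact polyhedron.
\item $G$ is a quantum subgroup of $U(d)\wr_*S_m^+$ for some $d$ and $m$.
\end{enumerate}
\end{thm}
\begin{proof}
Assume (1). Since $H$ is finitely generated, the associated comodule algebra has
a finite-dimensional subcomodule $V\neq0$ whose coefficients generate $H$ as a
$*$-algebra. We apply Proposition~\ref{magic} to~$V$. Put $d_j:=\dim L_j$ and
$d:=\max_j d_j$. Unless $d_j=d_k$, both $p_{jk}$ and the block
$w_{jk}:=(w_{ja,kb})_{a,b}$ vanish. Define
$$
g^j:=\Big(\sum_{k:\,d_k=d_j}w_{jk}\Big)\oplus 1_{d-d_j}\in M_d(A(L_j)).
$$
This matrix is unitary at every point of $T(L_j)$. As $A(L_j)$ is commutative,
$p$ and the $g^j$'s satisfy the relations of $H_{d,m}$. The blocks
$g^jp_{jk}=w_{jk}\oplus p_{jk}1_{d-d_j}$ form a direct sum of $w$ and of
diagonal blocks of $p$, which is a corepresentation matrix. We thus obtain a
morphism of Hopf $*$-algebras $H_{d,m}\to H$. It is surjective by
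(\ref{recover}), because the vectors $y^{ja}$ span $V^*$. This proves (3).

Assume (3), and let $w$ now denote the image in $M_{md}(H)$ of the matrix
$(g^j_{ab}p_{jk})$. Let $X\subseteq(\C^d)^m$ be the union of the closed unit
balls of the $m$ summands. It is homeomorphic to a connected polyhedron. For
$x\in X$, the entries of $xw$ generate a commutative $*$-algebra, and their
joint spectrum lies in~$X$. Hence $\alpha(F)(x):=F(xw)$ defines a
$*$-homomorphism $C(X)\to C(X)\otimes_{\min}C(G)$. On the polynomials in the
coordinates and their conjugates, it restricts to a coaction of~$H$. So $\alpha$
is an action, and it is faithful because the entries of $w$ generate~$H$. Thus
(3) implies (2), which trivially implies (1).
\end{proof}

The spaces used in this proof have a fixed point at which the pieces meet. Our
next claim shows that within a single orbit the pieces are open and closed.

\begin{thm}\label{ergodic}
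Let $G$ act on a compact Hausdorff space $X$, with associated comodule
algebra~$P$. Let $Z\subseteq X$ be a connected subset on which every invariant
element of $P$ is constant. Then the elements $(\ev_x\otimes\id)\delta(a)$,
where $x\in Z$ and $a\in P$, commute with one another. In particular, a compact
quantum group that acts faithfully and ergodically on a connected compact
Hausdorff space is classical.
\end{thm}
\begin{proof}
Let $V\neq0$ be a finite-dimensional subcomodule of $P$, and write
$\hat x:=\ev_x|_V$. The functions
$$
n(x):=|\hat x|^2,\qquad n_k(x):=\hat xe_k\hat x^*,\qquad k=1,\dots,m,
$$
belong to $P$, being linear combinations of the products $v_iv_l^*$. The function
$n$ is invariant by (\ref{rows}), and (\ref{conj}) gives
$\delta(n_k)=\sum_j n_j\otimes p_{jk}$. Since $p$ is a magic unitary, for all
$r\geq1$,
$$
\delta\Big(\sum_k n_k^r\Big)=\sum_{j,k}n_j^r\otimes p_{jk}
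=\sum_j n_j^r\otimes1.
$$
Thus all power sums of $n_1,\dots,n_m$ are constant on $Z$. It follows that each
$n_k$ takes only finitely many values on $Z$, and so is constant there. Now
$\hat x\in L_k$ if and only if $n_k(x)=n(x)$. By Theorem~\ref{main}, this holds
for some $k$ at a given point of $Z$, and hence at all of them. As $L_k$ is
classical and $V$ is arbitrary, the first claim follows. For the second, take
$Z=X$.
\end{proof}

\section{Actions on manifolds}

We first derive one more property of the subspaces $L_j$, keeping the notation
of Section~\ref{perm}. Then we show by a purely topological argument that a
connected manifold cannot be spread over several subspaces with this property.

\begin{lemma}\label{average}
Let $\Lambda:=L_j\cap L_l$ and $y\in L_l$. Then $\Lambda$ meets the closed convex
hull of the set $\{\psi y\;|\;\psi\in T(L_l),\ \psi|_\Lambda=\id\}$.
\end{lemma}
\begin{proof}
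Let $E:A(L_l)\to A(\Lambda)$ be the colinear orthogonal projection from
Section~\ref{cqg}. If $b\in A(L_l)$ is positive in $C_r(G)$, then
$h(a^*aE(b))=h(a^*ab)\geq0$ for all $a\in A(\Lambda)$. The closure of
$A(\Lambda)$ is a commutative $C^*$-algebra on which $h$ is faithful, so $E(b)$
is positive. By Lemma~\ref{bounded}, the unital functional
$\mu:=\varepsilon\circ E$ is positive too, and is therefore given by a
probability measure $\nu$ on $T(L_l)$. As $\mu$ agrees with the character
$\varepsilon$ on $A(\Lambda)$, this measure is supported on those $\psi$ that
restrict to the identity on~$\Lambda$. Put
$$
y_0:=\mu(yu)=\int\psi y\,d\nu(\psi).
$$
By colinearity, $E=(\mu\otimes\id)\circ\Delta$, so that $y_0u=E(yu)$ has entries
in $A(\Lambda)$. Hence the subspaces $L_j+\C y_0$ and $L_l+\C y_0$ are classical.
By maximality, $y_0\in\Lambda$.
\end{proof}

\begin{lemma}\label{topology}
Let $M\subseteq\C^N$ be a connected compact topological manifold contained in a
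finite union of linear subspaces $L_1,\dots,L_m$. Denote by $\Sigma_{jl}$ the set
of all linear isometries $\psi:L_l\to\C^N$ that fix $L_j\cap L_l$ pointwise and
map $M\cap L_l$ into~$M$. Assume that, for all $j$, $l$ and $y\in L_l$, the
closed convex hull of $\Sigma_{jl}\,y$ meets $L_j\cap L_l$. Then
$M\subseteq L_j$ for some~$j$.
\end{lemma}
\begin{proof}
Let $M^\circ$ be $M$ without its boundary, and let $I_j$ be the interior of
$M^\circ\cap L_j$ in~$M^\circ$. Put
$$
O_j:=I_j\setminus\overline{I_1\cup\dots\cup I_{j-1}},\qquad
D:=M^\circ\setminus(O_1\cup\dots\cup O_m).
$$
The $O_j$'s are open and disjoint. Their union is dense, because a non-empty open
set meets some $I_j$, and for the least such $j$ it meets~$O_j$. If $D$ is empty,
then $M^\circ=O_j$ for some $j$ by connectedness, and we are done. We assume that
$D$ is not empty and derive a contradiction.

For $z\in M^\circ$, let $J(z)$ be the non-empty set of all $j$ such that $z$ lies
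in the closure of~$O_j$. If $J(z)=\{j\}$, then $O_j$ is dense in an open
neighbourhood of~$z$. This neighbourhood lies in $I_j$ and misses $I_i$ for
$i<j$, so that $z\in O_j$. Hence $J(z)$ has at least two elements for $z\in D$.
Choose $x\in D$ for which the cardinality of $J(x)$ is minimal, take $j<l$ in
$J(x)$, and put $\Lambda:=L_j\cap L_l$. Choose $r>0$ so small that
$B:=\{z\in M\,|\,|z-x|<r\}$ lies in $M^\circ$ and misses $O_i$ for all
$i\notin J(x)$. By minimality, $J(z)=J(x)$ for all $z\in D\cap B$. Therefore,
$$
x\in D\cap B\subseteq\Lambda.
$$

Let $U$ be the component of $x$ in $B$. It is a connected manifold without
boundary. The components of $U\setminus D$ are the components of the sets
$U\cap O_i$, and there are at least two of them, because $U$ meets $O_j$
and~$O_l$. Let $\Omega$ be one of them, and let $\overline\Omega$ and
$\partial\Omega$ be its closure and frontier in~$U$. Then
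$\emptyset\neq\partial\Omega\subseteq D\cap U$. As $U$ is closed in $B$, the sets
\begin{equation}\label{compact}
\{z\in\overline\Omega\;|\;|z-x|\leq s\},\qquad s<r,
\end{equation}
are compact. Let $g$ be a linear isometry, defined on a subspace containing
$\Omega\cup\Lambda$, that fixes $\Lambda$ pointwise and maps $\Omega$ into~$M$.
We claim the following:
\begin{enumerate}
\item[(a)] $g\Omega$ is a component of $U\setminus D$, with frontier
$\partial\Omega$.
\item[(b)] If $g\Omega\neq\Omega$, then $U\setminus D=\Omega\cup g\Omega$.
\item[(c)] If $g\Omega=\Omega$, then $g$ is the identity on $\Omega$.
\end{enumerate}

Since $g$ fixes $x$, the connected set $g\overline\Omega$ lies in $B$. It contains
$\partial\Omega$, so it lies in~$U$. It is closed in $U$ by the compactness of the
sets (\ref{compact}). Furthermore, $g\Omega$ is open by the invariance of domain,
and it misses $D$ because $g$ is injective and fixes $D\cap U$. Thus $g\Omega$ is
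connected, open and closed in $U\setminus D$, and its closure is
$g\Omega\cup\partial\Omega$. This proves~(a).

If $g\Omega\neq\Omega$, then the map given by $g$ on $\overline\Omega$, by $g^{-1}$
on $g\overline\Omega$, and by the identity on $U\setminus(\Omega\cup g\Omega)$, is a
homeomorphism of $U$ of order two. It fixes any third component of $U\setminus D$
pointwise, so by Newman's theorem there is no such component. This proves~(b).

If $g\Omega=\Omega$, let $K$ be the closed subgroup generated by $g$ in the unitary
group of the span of $\Omega\cup\Lambda$. Its elements fix $\Lambda$ and preserve
the compact sets (\ref{compact}), so they preserve~$\Omega$. If $g$ is not the
identity on $\Omega$, then $K$ is a non-trivial compact Lie group, and it contains
an element of finite order that is not the identity on~$\Omega$. Extended by the
identity on $U\setminus\Omega$, this element is a homeomorphism of $U$ of finite
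order that fixes another component of $U\setminus D$ pointwise. This contradicts
Newman's theorem and proves~(c).

Now let $\Omega$ be a component of $U\cap O_l$, and let $y\in\Omega$. The above
claims apply to every element of $\Sigma_{jl}$. If all these elements preserve
$\Omega$, then $\Sigma_{jl}\,y=\{y\}$ by (c), and our assumption gives $y\in L_j$.
Otherwise, choose $\psi\in\Sigma_{jl}$ with $\psi\Omega\neq\Omega$. By (b),
$\psi\Omega=U\cap O_j\subseteq L_j$. If $\psi'\in\Sigma_{jl}$ does not preserve
$\Omega$ either, then $\psi'\psi^{-1}$ preserves the component $\psi\Omega$, and is
the identity on it by~(c). Hence $\Sigma_{jl}\,y=\{y,\psi y\}$, and there is a
$t\in[0,1]$ such that
$$
y_0:=ty+(1-t)\psi y\in\Lambda.
$$
If $t>0$, then $y\in L_j$ because $\psi y\in L_j$. If $t=0$, then
$\psi y=y_0=\psi y_0$, so that again $y=y_0\in L_j$. We conclude that the open set
$\Omega$ lies in $L_j$, and hence in~$I_j$. This is impossible, because
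$\Omega\subseteq O_l$ and $j<l$.
\end{proof}

\begin{thm}\label{manifold}
Let a compact quantum group $G$ act faithfully and linearisably on a connected
compact topological manifold~$M$. Then $G$ is a classical compact Lie group.
\end{thm}
\begin{proof}
Let $V\neq0$ be a finite-dimensional subcomodule of the associated comodule algebra
that separates the points of~$M$. We identify $M$ with its image in $V^*$. It spans
$V^*$, and it lies in $L_1\cup\dots\cup L_m$ by Theorem~\ref{main}.

Let $y\in M\cap L_l$ and $\psi\in T(L_l)$. The $*$-homomorphism
$$
C(M)\xrightarrow{\ (\ev_y\otimes\id)\circ\alpha\ }C(G)\longrightarrow C_r(G)
$$
maps $v_i$ to $(yu)_i$. By the Stone--Weierstrass theorem, its image lies in the
closure of $A(L_l)$. By Lemma~\ref{bounded}, we can compose it with $\psi$ to obtain
a character of $C(M)$, whose restriction to $V$ is $\psi y$. Hence $\psi y\in M$.

Lemma~\ref{average} now shows that the assumption of Lemma~\ref{topology} holds. Thus
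$M\subseteq L_j$ for some $j$, which means that $V^*$ is classical. Every
finite-dimensional subcomodule is contained in one that separates the points, so all
coefficients of the coaction commute, and $G$ is classical. As $G$ acts faithfully on
$M\subseteq V^*$, it is a closed subgroup of $U(N)$.
\end{proof}

Recall from \cite{gj18,gos20} that an action on a compact smooth manifold $M$ is
\emph{smooth} if $\alpha$ maps $C^\infty(M)$ into $C^\infty(M,C(G))$ and
$\alpha(C^\infty(M))(1\otimes C(G))$ has dense span in this Fr\'echet space. The
second part of the following corollary is the main theorem of \cite{gos20}.

\begin{cor}
Let $G$ act faithfully on a connected compact topological manifold~$M$. Then $G$ is
classical in each of the following cases:
\begin{enumerate}
\item $G$ is a finite quantum group.
\item $M$ is a smooth manifold and the action is smooth.
\end{enumerate}
\end{cor}
\begin{proof}
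In both cases we check that finitely many elements of $P$ separate the points. They
then lie in a finite-dimensional subcomodule, and Theorem~\ref{manifold} applies. In
the first case, $P=C(M)$ because $H=C(G)$ is finite-dimensional, and $M$ embeds in a
Euclidean space. In the second case, the elements (\ref{slices}) with $F$ smooth span
a dense subspace of $C^\infty(M)$. Since embeddings are open in the $C^1$-topology,
some embedding of $M$ into a space $\C^n$ has all its coordinates in~$P$.
\end{proof}

\section{Examples}

We end with examples that illustrate the above theorems and their hypotheses.

\subsection{Reducible and non-reduced algebras}

The algebra $P=\C[s,t]/(st)$ is graded by the free group on two generators, which we
take as the degrees of $s$ and~$t$. This is a faithful coaction of a genuine compact
quantum group on the coordinate ring of a connected curve. For $V=\C s\oplus\C t$,
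the set $Y(V)$ is the union of the two axes, and these give the two classical pieces
of~$P$. So irreducibility cannot be replaced by connectedness in
Theorem~\ref{piecewise}(2). Reducedness is needed as well: any comodule $V$ yields a
commutative comodule algebra $\C\oplus V$ with $V^2=0$.

\subsection{Free orthogonal quantum groups}

For $n\geq3$, every action of $O_n^+$ on a compact Hausdorff space is trivial. Indeed,
the dual of $O_n^+$ is torsion-free \cite{voi11}, so that its actions on finite sets
are trivial. Hence, for any $V$ as in Section~\ref{perm}, the magic unitary $p$ is the
identity matrix. Then $w$ is block diagonal, and each $A(L_j)$ is a finitely generated
commutative Hopf $*$-subalgebra. In particular, it has polynomial growth. On the other
hand, the irreducible comodules $W_0,W_1,\dots$ of $O_n^+$ have exponentially growing
dimensions, and $W_{rk}$ is a summand of $W_k^{\otimes r}$ \cite{ban96}. Therefore
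$A(L_j)=\C$ for all $j$, and $V$ is a trivial comodule.

\subsection{The role of positivity}

Theorem~\ref{piecewise} fails for general cosemisimple Hopf algebras. In the
two-parameter family of deformations of $GL_2$ \cite{ast91}, one can choose the
parameters so that the quantum plane coacted upon is the polynomial algebra $\C[s,t]$,
while the Hopf algebra is a noncommutative cocycle twist of the standard quantum $GL_2$
at a generic parameter. Such a Hopf algebra is cosemisimple, and it is generated, as a
Hopf algebra, by the coefficients of this coaction. Note also that, among
finite-dimensional Hopf algebras, our argument covers only the Hopf $C^*$-algebras,
whereas \cite{ew14} covers all semisimple ones.

\subsection{Non-linearisable actions}

Suppose that a non-trivial compact abelian group $K$ acts faithfully on a connected
closed manifold $M$, and trivially outside a closed coordinate ball. Conjugation gives
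two such actions with disjoint supports. A function of non-trivial degree for one of
them vanishes on the support of the other. Hence the two gradings by $\widehat K$
combine to a grading by the free product $\widehat K*\widehat K$, which is a faithful
action of a genuine compact quantum group on~$M$. If $K$ is a Lie group, the initial
action is ruled out by Newman's theorem. If $K$ is the group of $p$-adic integers, its
non-existence is an instance of the Hilbert--Smith conjecture, a proof of which has
recently been announced in \cite{oai26}. Thus a version of Theorem~\ref{manifold}
without the linearisability assumption would contain this instance, and we leave it
open.

\end{document}
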